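\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathbb B}
\newcommand{\one}{\boldsymbol 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\title[Korenblum's principle with sparse exceptional sets]
{Korenblum's maximum principle with sparse exceptional sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

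\subjclass[2020]{Primary 30H20; Secondary 30C80, 32A36, 31B05}
\keywords{Bergman space, Korenblum's maximum principle, sets of
domination, subharmonic functions, phase retrieval}

\begin{document}

\begin{abstract}
We show that the annulus in Korenblum's maximum principle can be
replaced by any set that occupies a uniform majority of every
hyperbolic disk of a small fixed size. If $f$ and $g$ belong to a
Bergman space with exponent $p\geq1$ and $|f|\leq|g|$ on such a set,
then $\norm f\leq\norm g$. The threshold one half is sharp. In
particular, $\norm f>\norm g$ forces the set $\{|f|>|g|\}$, whatever
its shape, to have hyperbolic area bounded below. The principle holds
on every domain in $\C^n$ and for a large class of weights. In the
opposite direction, no separated sequence can replace the annulus:
the values of $|f|$ on such a sequence do not even determine $\norm f$.
\end{abstract}

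\maketitle

\section{Introduction}

Write $\D$ for the unit disk, $\T$ for its boundary, and $dA$ for area
measure divided by $\pi$. For $0<p<\infty$ and $\alpha>-1$, a
holomorphic function $f$ on $\D$ belongs to the Bergman space
$A^p_\alpha$ if
\[
 \norm f_{p,\alpha}^p=\int_\D|f(z)|^p(1-|z|^2)^\alpha\,dA(z)<\infty .
\]
To a pair $f,g$ we attach the \emph{exceptional set}
\[
 E=\{z:|f(z)|>|g(z)|\}.
\]
In this notation, Korenblum's maximum principle says that
$\norm f_{2,0}\leq\norm g_{2,0}$ as soon as $E$ lies in a sufficiently
small disk $\{|z|\leq c\}$.

Hayman \cite{Hayman} proved this conjecture of Korenblum
\cite{Korenblum}, and Hinkkanen \cite{Hinkkanen} extended it to all
$p\geq1$. It remains true for integrable radial weights \cite{ELV} and
is false for $p<1$ \cite{BK}. Much work has gone into the largest
radius $c_2$ for $p=2$; see \cite{Schuster,Wang2025,Wik1}. The bounds
$0.52755\leq c_2<0.6779$ are due to Wikstr\"om \cite{Wik3} and Wang
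\cite{Wang2008}, and Wikstr\"om \cite{Wik2} has found the optimal
radius in the Fock space.

These results concern a single round exceptional disk, and they rest on
the boundedness of $f/g$ in the surrounding annulus. They leave open
which property of $E$ makes the inequality true. The general question
of when domination on a set implies domination in norm was studied by
Danikas and Hayman \cite{DH}. In Bergman spaces, Luecking's theorem
\cite{Luecking} gives $\norm f\leq C\norm g$ whenever $\D\setminus E$
is relatively dense; see \cite{GW} for several variables. Such
estimates do not give $C=1$, because $|f/g|$ may be arbitrarily close
to $1$.

We prove that $C=1$ as soon as $E$ is locally in the minority. Let
$|\cdot|$ also denote Lebesgue measure, and put
$D(z,\delta)=\{w:|w-z|<\delta(1-|z|)\}$.

\begin{theorem}\label{thm:disk}
For every $0<\kappa<1/2$ there is $\delta_0>0$ with the following
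property. Let $1\leq p<\infty$, $\alpha>-1$ and $f,g\in A^p_\alpha$.
Suppose that, for some $0<\delta\leq\delta_0/\sqrt{2+\alpha}$,
\begin{equation}\label{eq:disk}
 |E\cap D(z,\delta)|\leq\kappa\,|D(z,\delta)|
 \qquad\text{for all $z\in\D$}.
\end{equation}
Then $\norm f_{p,\alpha}\leq\norm g_{p,\alpha}$, with equality only if
$f$ is a unimodular multiple of $g$. The same holds if every component
of $E$ contained in some disk $D(z,\delta)$ is deleted from $E$ in
\eqref{eq:disk}.
\end{theorem}

Each part of the next statement contains the theorems of Hayman and
Hinkkanen, apart from the value of the radius.

\begin{corollary}\label{cor:area}
There is an absolute constant $a_0>0$ such that, if $p\geq1$,
$f,g\in A^p_\alpha$ and $\norm f_{p,\alpha}>\norm g_{p,\alpha}$, then
\[
 \int_E\frac{dA(z)}{(1-|z|^2)^2}\geq\frac{a_0}{2+\alpha},
\]
and $E$ has a component of pseudohyperbolic diameter at least
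$a_0/\sqrt{2+\alpha}$.
\end{corollary}

For $p=2$, the pairs $f\equiv c$, $g(z)=z$ with $c>(2+\alpha)^{-1/2}$
show that both bounds have the right order as $\alpha\to\infty$.

The proof uses no symmetry of the domain or of the weight. Let
$\Omega\subset\C^n$ be any domain, and let
$\rho\colon\Omega\to(0,\infty)$ be $1$-Lipschitz with
$\rho\leq\dist(\cdot,\partial\Omega)$. Put
$B(z,t)=\{w:|w-z|<t\rho(z)\}$. We allow every weight $e^\psi$ with
$\psi\in L^1_{\rm loc}(\Omega)$ real and
\begin{equation}\label{eq:weight}
 \Delta\psi\geq-\rho^{-2}
\end{equation}
in the sense of distributions. This includes the unweighted Bergman
spaces of $\Omega$ and, with $\rho$ constant, the Fock spaces. Given
$\delta$, call a component of $E$ \emph{small} if $n=1$ and the
component lies in some $B(z,\delta)$. Let $E^*$ be $E$ with its small
components deleted. Integrals without a specified measure are Lebesgue
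integrals.

\begin{theorem}\label{thm:general}
For $n\geq1$, $0<\kappa<1/2$ and $\eps>0$ there is
$\delta_0=\delta_0(n,\kappa,\eps)\in(0,1/2)$ with the following
property. Let $\Omega,\rho,\psi$ be as above, let $1\leq p<\infty$, and
let $f,g$ be holomorphic in $\Omega$ with
$\int_\Omega(|f|^p+|g|^p)e^\psi<\infty$. If, for some
$0<\delta\leq\delta_0$,
\begin{equation}\label{eq:sparse}
 |E^*\cap B(z,\delta)|\leq\kappa\,|B(z,\delta)|
 \qquad\text{for all $z\in\Omega$},
\end{equation}
then
\begin{equation}\label{eq:main}
 \int_E(|f|^p-|g|^p)e^\psi
 \leq\eps\int_{\Omega\setminus E}(|g|^p-|f|^p)e^\psi .
\end{equation}
\end{theorem}

For $n\geq2$ the classical form of the principle is trivial, by
Hartogs' extension theorem. Theorem~\ref{thm:general} allows
noncompact exceptional sets, to which that argument does not apply.

The number $1/2$ cannot be increased, and the set on which $|f|\leq|g|$
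cannot be thinned out to a sampling sequence. Recall that
$\Lambda\subset\D$ is \emph{separated} if the pseudohyperbolic
distances between its points are bounded away from zero.

\begin{theorem}\label{thm:sharp}
Let $0<p<\infty$ and $\alpha>-1$.
\begin{enumerate}
\item[(a)] For every $\kappa>1/2$ and $0<\delta<1$ there are
$f,g\in A^p_\alpha$ satisfying \eqref{eq:disk} and
$\norm f_{p,\alpha}>\norm g_{p,\alpha}$.
\item[(b)] For every separated $\Lambda\subset\D$ there are
$f,g\in A^p_\alpha$ with $|f|=|g|$ on $\Lambda$ and
$\norm f_{p,\alpha}>\norm g_{p,\alpha}$.
\end{enumerate}
\end{theorem}

Part (b) also says that phase retrieval in $A^p_\alpha$ fails on every
separated set. Up to a Cayley transform and a nonvanishing factor, the
range of a Cauchy wavelet transform is a space $A^2_\alpha$. Hence no
hyperbolic lattice allows phase retrieval for that transform, which
answers a question in \cite[Section~3]{ABW}. In the Fock space,
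lattices fail as well \cite{GL}, but some separated sets
succeed~\cite{DGLT}.

The idea behind Theorem~\ref{thm:general} is as follows. Like Hayman
and Hinkkanen, we majorize $|f|-|g|$ by $|f-\lambda g|$. For distinct
$\lambda,\mu\in\T$, the set $E$ is essentially the preimage of a
half-plane under $q=(f-\lambda g)/(f-\mu g)$. Where $|q|$ varies
rapidly, so does $\arg q$, and $E$ then fills half of the space. This
is excluded by \eqref{eq:sparse}, so all the functions $f-\lambda g$
grow at nearly the same rate (Lemma~\ref{lem:majority}). We deduce that
they are all doubling on a family of good balls which carries most of
the mass, and on those balls we can use compactness. The division into
good and bad balls is borrowed from the theory of dominating sets
\cite{Luecking,Kovrijkine}. No numerical computation is used.

\section{Subharmonic estimates}\label{sec:subharmonic}

Here we collect the standard facts that we need. If $\Delta v$ is
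locally bounded below, we always use the representative of $v$ for
which $v+C|z|^2$ is locally subharmonic for suitable $C$. Let $\B$ be
the unit ball of $\C^n$.

\begin{proposition}\label{prop:compact}
Let $V_k\in L^1_{\rm loc}(6\B)$ satisfy $\Delta V_k\geq-1$, $V_k\leq A$
and $\sup_\B V_k=0$. Then a subsequence converges almost everywhere and
in $W^{1,1}_{\rm loc}(6\B)$ to a function $V$ with $\Delta V\geq-1$.
Along this subsequence, $\sup_{B_k}V_k\to\sup_BV$ whenever the balls
$B_k$ converge to an open ball $B\Subset6\B$.
\end{proposition}

The first assertion is \cite[Theorems 3.2.12 and 3.2.13]{Hormander},
applied to $V_k+|z|^2$. Hartogs' lemma gives
$\limsup\sup_LV_k\leq\sup_LV$ for compact $L$, and convergence almost
everywhere gives $\liminf\sup_GV_k\geq\sup_GV$ for open $G$. The second
assertion follows, since $\sup_{\overline B}V=\sup_BV$ by the sub-mean
value inequality.

Choose a maximal set $\mathcal A\subset\Omega$ such that the balls
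$B(a,1/400)$, $a\in\mathcal A$, are disjoint. The balls
$B_a=B(a,1/100)$, of radii $r_a=\rho(a)/100$, then cover $\Omega$. By
comparing volumes, each concentric dilate $6B_a$ meets at most $K=K(n)$
of the balls $6B_b$, itself included.

Write $a\sim b$ if $B_a\cap B_b\neq\emptyset$. This makes $\mathcal A$
a connected graph, with distance $d(a,b)$. If $a\sim b$, then
$r_b\leq\frac{101}{99}r_a$, so $B_b\subset4B_a$ and
$|B_b|\leq e^n|B_a|$. Since $6B_a$ is connected, it is covered by the
balls $B_b$ with $d(a,b)\leq K$.

For $v\in L^1_{\rm loc}(\Omega)$ with $\Delta v\geq-\rho^{-2}$, put
\[
 S_v(a)=\sup_{B_a}v,\qquad N_v(a)=\sup_{6B_a}v-\sup_{B_a}v .
\]
The sub-mean value inequality gives
\begin{equation}\label{eq:mean}
 v(z)\leq1+\frac1{|B|}\int_Bv
\end{equation}
for every ball $B$ with centre $z\in B_a$ and radius at most $5r_a$.
By Jensen's inequality,
\begin{equation}\label{eq:jensen}
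 e^{S_v(a)}|B_a|\leq e\int_{2B_a}e^v .
\end{equation}

\begin{lemma}\label{lem:propagation}
There are $\Gamma\geq2$ and $C_1$, depending only on $n$, with the
following property. If $\Delta v\geq-\rho^{-2}$, $a\in\mathcal A$,
$T\geq1$ and
\[
 S_v(b)\leq S_v(a)+T\,\Gamma^{d(a,b)}\qquad\text{for all $b$},
\]
then $N_v(b)\leq C_1T\,\Gamma^{d(a,b)}$ for all $b$.
\end{lemma}

\begin{proof}
Let $b\sim c$ and $H\geq\sup_{6B_b}v$. A ball of radius $5r_b$ centred
in $B_b$ contains $B_c$ and lies in $6B_b$. Hence \eqref{eq:mean} gives
\begin{equation}\label{eq:step}
 H-S_v(c)\leq\frac1{|B_c|}\int_{B_c}(H-v)
 \leq6^{2n}\bigl(H+1-S_v(b)\bigr).
\end{equation}
Normalize $S_v(a)=0$, and put $\Gamma=2\cdot6^{2n}$ and $X=2T\Gamma^K$.
When $d(a,b)=j$ we may take $H=T\Gamma^{j+K}$, so that
$0<H+1\leq X\Gamma^j$. Induction on $j$ in \eqref{eq:step} gives
$-S_v(b)\leq X\Gamma^j$. Therefore
$N_v(b)\leq H-S_v(b)\leq2X\Gamma^j$.
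\end{proof}

\section{A majority lemma}

In this section and the next, $n$ and $\kappa<1/2$ are fixed, and
constants may depend on them. We assume that
$\int_\Omega(|f|+|g|)e^\psi<\infty$ and that $f$ is not a unimodular
multiple of $g$. The pair is called \emph{$\delta$-sparse} if it
satisfies \eqref{eq:sparse}. For $\lambda\in\T$ put
\[
 F_\lambda=f-\lambda g,\qquad v_\lambda=\log|F_\lambda|+\psi .
\]
Then $\Delta v_\lambda\geq-\rho^{-2}$. We write $S_\lambda$ for
$S_{v_\lambda}$ and set $N(a)=\sup_{\lambda\in\T}N_{v_\lambda}(a)$. Let
$J$ be the orthogonal map of $\mathbb R^{2n}=\C^n$ given by
multiplication by $i$.

\begin{lemma}\label{lem:argument}
Let $\lambda,\mu\in\T$ be distinct, and put $q=F_\lambda/F_\mu$ and
$\Theta=q/|q|$.
\begin{enumerate}
\item[(a)] We have $\Theta\in W^{1,1}_{\rm loc}(\Omega)$ and
$\nabla\Theta=i\Theta\,J\nabla\log|q|$. For real
$\chi\in C_c^\infty(\Omega)$,
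\begin{equation}\label{eq:sign}
 \Bigl|\int\chi\,(1-2\cdot\one_E)\nabla\log|q|\Bigr|
 \leq\pi\int|\nabla\chi| .
\end{equation}
\item[(b)] Let $n=1$. Suppose that $F_\lambda$ has $\nu$ zeros, counted
with multiplicity, in a compact set $L\subset\Omega$. Let $U_j$ be
distinct components of $E$ that lie in $L$ and have diameter at most
$r$. Then there are at most $\nu$ of them, and
\[
 \sum_j\Bigl|\int_{U_j}\nabla\log|q|\Bigr|\leq\pi\nu r .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\xi$ with $\xi^2=\bar\lambda\mu$ and $\im\xi<0$. Expanding the
product gives
\[
 \im\bigl(\xi F_\lambda\overline{F_\mu}\bigr)=(|f|^2-|g|^2)\im\xi .
\]
On the complement of $Z=\{F_\lambda F_\mu=0\}$, let
$\vartheta=\arg(\xi q)$, defined modulo $2\pi$. Since $|f|=|g|$ on $Z$,
we have $E=\{\sin\vartheta<0\}$. By the Cauchy--Riemann equations,
$\nabla\vartheta=J\nabla\log|q|$, which is locally integrable in
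$\Omega$.

Almost every line parallel to a real coordinate axis misses the
analytic set $Z$. Consequently, every periodic Lipschitz function of
$\vartheta$ belongs to $W^{1,1}_{\rm loc}(\Omega)$, with its pointwise
gradient. This applies to $\Theta$ and to $\arccos(\cos\vartheta)$.
Almost everywhere,
\[
 \nabla\arccos(\cos\vartheta)=(1-2\cdot\one_E)\,J\nabla\log|q| ,
\]
where we use that both sides vanish almost everywhere on
$\{\sin\vartheta=0\}$. Integration by parts proves \eqref{eq:sign}.

In (b) we may assume that $q$ is nonconstant, since otherwise $E$ has
no relatively compact component. After adding finitely many common
zeros of $f$ and $g$, each $U_j$ is a relatively compact component of
the preimage of the lower half-plane under the meromorphic function
$\xi q$. It is therefore mapped properly onto that half-plane, with
some degree $\nu_j\geq1$.

For almost every $t\in(-\pi,0)$, the set $U_j\cap\{\vartheta=t\}$
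consists of $\nu_j$ arcs, each running from a zero to a pole of $q$ in
$\overline{U_j}$. Exactly $l$ arcs of $\{\vartheta=t\}$ issue from a
zero of order $l$, so $\sum\nu_j\leq\nu$. The unit tangent of each arc
is $\nabla\log|q|/|\nabla\vartheta|$. By the coarea formula,
\[
 \int_{U_j}\nabla\log|q|
 =\int_{-\pi}^0\ \sum_{\text{arcs}}
 (\text{end point}-\text{initial point})\,dt,
\]
and this vector has length at most $\pi\nu_jr$.
\end{proof}

Two proofs below use a sequence of $\delta_k$-sparse pairs with
$\delta_k\to0$. Each pair comes with its own $\Omega,\rho,\psi$ and a
marked point $a\in\mathcal A$, and we often suppress the index $k$. By
a translation and a dilation, applied to $\rho$ as well, we arrange
that $B_a=\B$. Then $94\leq\rho\leq106$ on $6\B$. We note two facts
about such sequences.

\begin{enumerate}
\item[(F1)] \emph{Every weak$^*$ limit of $\one_{E_k^*}$ in
$L^\infty(6\B)$ is at most $\kappa$.} Indeed, multiply
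\eqref{eq:sparse} by $\chi(z)/|B(z,\delta_k)|$, where
$0\leq\chi\in C_c(6\B)$, and integrate. Fubini's theorem gives
$\int_{E_k^*}\chi_k\leq\kappa\int\chi$. Here $\chi_k\to\chi$ uniformly,
because $\rho(w)/\rho(z)=1+O(\delta_k)$ for $w\in B(z,\delta_k)$.

\item[(F2)] \emph{Let $n=1$. The small components meeting $6\B$ have
diameter $O(\delta_k)$. If $R_k\geq1$ and
$(v_\lambda-S_\lambda(a))/R_k$ is bounded in $L^1_{\rm loc}(6\B)$, then
$F_\lambda$ has $O(R_k)$ zeros in each compact subset of $6\B$.} The
first claim follows from the bound on $\rho$. For the second, test
$\Delta\log|F_\lambda|\leq\Delta v_\lambda+\rho^{-2}$ against a cutoff
function.
\end{enumerate}

The next lemma is the only place where $\kappa<1/2$ is needed.

\begin{lemma}\label{lem:majority}
For every $\eta>0$ there are positive constants $\delta_\eta$ and
$C_\eta$ such that every $\delta$-sparse pair with
$\delta\leq\delta_\eta$ satisfies
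\[
 S_\lambda(b)-S_\lambda(a)\leq S_\mu(b)-S_\mu(a)+C_\eta+\eta N(a)
\]
for all $a\sim b$ and all $\lambda,\mu\in\T$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence as above, with $b,\lambda,\mu$ depending
on $k$, such that
\[
 R_k:=S_\lambda(b)-S_\lambda(a)-S_\mu(b)+S_\mu(a)>k+\eta N(a).
\]
In particular $\lambda\neq\mu$. Put
\[
 V_k=\frac{v_\lambda-S_\lambda(a)}{R_k},\qquad
 W_k=\frac{v_\mu-S_\mu(a)}{R_k}.
\]
Proposition~\ref{prop:compact} applies with $A=1/\eta$. Passing to a
subsequence, we may assume that $V_k\to V$ and $W_k\to W$ in
$W^{1,1}_{\rm loc}(6\B)$ and that $B_b$ converges to a ball
$B\subset4\B$. Then
\begin{equation}\label{eq:contradiction}
 \sup_\B V=\sup_\B W=0,\qquad \sup_BV-\sup_BW=1 .
\end{equation}
By (F1) we may also assume that $1-2\cdot\one_{E_k^*}$ converges
weak$^*$ to a function $\sigma\geq1-2\kappa>0$.

Fix a real $\chi\in C_c^\infty(6\B)$. Since
$\nabla\log|q|=R_k\nabla(V_k-W_k)$, dividing \eqref{eq:sign} by $R_k$
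gives
\begin{equation}\label{eq:limit}
 \int\chi\,(1-2\cdot\one_{E_k})\nabla(V_k-W_k)\to0 .
\end{equation}
We claim that $E_k$ may be replaced here by $E_k^*$. Only $n=1$ needs
proof. For large $k$, the small components meeting the support of
$\chi$ lie in a fixed compact set $L\subset6\B$. On each of them,
$\chi$ differs from a constant by $O(\delta_k)$. By
Lemma~\ref{lem:argument}(b) and (F2), their total contribution is at
most
\[
 \frac{O(R_k)\,O(\delta_k)}{R_k}
 +O(\delta_k)\int_L|\nabla(V_k-W_k)|,
\]
which tends to zero. This proves the claim.

The gradients converge strongly in $L^1_{\rm loc}$, so we obtain
$\int\chi\,\sigma\nabla(V-W)=0$ for every $\chi$. As $\sigma>0$, the
functions $V$ and $W$ differ by a constant. This contradicts
\eqref{eq:contradiction}.
\end{proof}

\section{Good balls}

Put
\[
 u=(|g|-|f|)e^\psi,\qquad S(a)=\min_{\lambda\in\T}S_\lambda(a),\qquad
 M(a)=e^{S(a)}|B_a| .
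\]
The minimum exists and is finite, because
$\sup_{B_a}|f-\lambda g|e^\psi$ is positive and continuous in
$\lambda$. The triangle inequality gives $|u|\leq e^{v_\lambda}$ for
every $\lambda$. Together with \eqref{eq:jensen}, this shows that
\begin{equation}\label{eq:mass}
 \int_{B_a}|u|\leq M(a),\qquad
 \Sigma:=\sum_{a\in\mathcal A}M(a)<\infty .
\end{equation}
For $\gamma>0$, call $a$ \emph{$\gamma$-good} if
$M(b)\leq e^{\gamma d(a,b)}M(a)$ for all $b\in\mathcal A$.

\begin{lemma}\label{lem:doubling}
There is $\delta_1>0$, and for each $\gamma$ a constant $A(\gamma)$,
such that $N(a)\leq A(\gamma)$ whenever the pair is $\delta$-sparse,
$\delta\leq\delta_1$, and $a$ is $\gamma$-good.
\end{lemma}

\begin{proof}
Let $m=\sup_bN(b)\Gamma^{-d(a,b)}$. We first check that $m<\infty$. By
\eqref{eq:jensen} and the integrability of $(|f|+|g|)e^\psi$, we have
$S_\lambda(b)\leq C+n\,d(a,b)$ with $C$ independent of $\lambda$ and
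$b$. Also $S_\lambda(a)\geq S(a)$. Hence Lemma~\ref{lem:propagation}
applies to all $v_\lambda$ with a common $T$, and $m$ is finite.

Now take $\eta=1/(2C_1)$ and $\delta_1=\delta_\eta$. Let $d(a,b)=j$,
and choose $\mu$ with $S_\mu(b)=S(b)$. Since $a$ is good,
\[
 S_\mu(b)-S_\mu(a)\leq S(b)-S(a)\leq(\gamma+n)j .
\]
Summing Lemma~\ref{lem:majority} along a shortest path from $a$ to $b$,
we find for every $\lambda$ that
\[
\begin{split}
 S_\lambda(b)-S_\lambda(a)
 &\leq(\gamma+n+C_\eta)j+\eta m\sum_{0\leq l<j}\Gamma^l\\
 &\leq(\gamma+n+C_\eta+\eta m)\,\Gamma^j .
\end{split}
\]
Lemma~\ref{lem:propagation} gives $m\leq C_1(\gamma+n+C_\eta)+m/2$.
Thus $N(a)\leq m\leq2C_1(\gamma+n+C_\eta)$.
\end{proof}

\begin{lemma}\label{lem:local}
For every $A$ there is $c(A)>0$ with the following property. Given
$\eps>0$, there is $\delta_2=\delta_2(A,\eps)>0$ such that
\[
 \int_{B_a}u_+\geq c(A)M(a),\qquad\int_{B_a}u_-\leq\eps M(a)
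\]
whenever the pair is $\delta$-sparse, $\delta\leq\delta_2$, and
$N(a)\leq A$.
\end{lemma}

\begin{proof}
Consider any sequence with $\delta_k\to0$, $B_a=\B$ and $N(a)\leq A$.
Multiplying $g$ by a unimodular constant and adding a constant to
$\psi$, we arrange that $S(a)=S_1(a)=0$. Both assertions follow if we
show that a subsequence of $u_k$ converges in $L^1(\B)$ to a
nonnegative function other than zero.

Put $t_k=S_{-1}(a)\geq0$, $V_k=v_1$, $W_k=v_{-1}-t_k$,
$q_k=F_1/F_{-1}$ and $\Theta_k=q_k/|q_k|$. By
Proposition~\ref{prop:compact}, we may assume that $V_k\to V$ and
$W_k\to W$ almost everywhere and in $W^{1,1}_{\rm loc}(6\B)$. We may
also assume that $e^{-t_k}\to\tau\in[0,1]$. By
Lemma~\ref{lem:argument}(a) and Rellich's theorem, a subsequence of
$\Theta_k$ converges almost everywhere in $\B$ to a unimodular function
$\Theta$, and
\begin{equation}\label{eq:theta}
 \nabla\Theta=i\Theta\,J\nabla(V-W).
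\end{equation}
Thus $Q_k:=e^{t_k}q_k\to Q:=\Theta e^{V-W}$ almost everywhere in $\B$.
Since $f=F_{-1}(1+q_k)/2$ and $g=F_{-1}(1-q_k)/2$, we get
\[
 u_k=\frac{-2e^{V_k}\re\Theta_k}{|1-q_k|+|1+q_k|}
 \longrightarrow
 u_\infty:=\frac{-2e^{V}\re\Theta}{|1-\tau Q|+|1+\tau Q|}
\]
almost everywhere. As $|u_k|\leq1$ on $\B$, the convergence also holds
in $L^1(\B)$.

On $\{u_\infty<0\}$ we have $\one_{E_k}\to1$ almost everywhere. By
Lemma~\ref{lem:argument}(b) and (F2) with $R_k=1$, only boundedly many
small components meet $\B$, and their total area tends to zero. Hence
(F1) shows that $\{u_\infty<0\}$ is a null set.

Suppose finally that $u_\infty=0$. Then $\Theta$ takes only the values
$\pm i$, so its gradient vanishes almost everywhere. By
\eqref{eq:theta}, $Q$ is a constant $i\beta$ with $\beta$ real and
nonzero. Put $\beta_k=\beta e^{-t_k}$ and
$\lambda_k=(1+i\beta_k)/(1-i\beta_k)\in\T$. Then
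\[
 (1-i\beta_k)F_{\lambda_k}=F_1-i\beta_kF_{-1}=F_1\,(1-i\beta/Q_k),
\]
so $v_{\lambda_k}\to-\infty$ almost everywhere in $\B$. Since
$S_{\lambda_k}(a)\geq S(a)=0$, the same is true of
$v_{\lambda_k}-S_{\lambda_k}(a)$. This contradicts
Proposition~\ref{prop:compact}, which applies because $N(a)\leq A$.
\end{proof}

\section{Proof of the norm inequalities}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We may assume that $f$ is not a unimodular multiple of $g$. First let
$p=1$, so that \eqref{eq:main} reads $\int u_-\leq\eps\int u_+$.

Let $\gamma\geq\gamma_0:=\log(2K)$. Given $b$, choose $a$ maximizing
$M(a)e^{-\gamma d(a,b)}$; this is possible by \eqref{eq:mass}. The
triangle inequality shows that $a$ is $\gamma$-good, and
$M(b)\leq M(a)e^{-\gamma d(a,b)}$. If $b$ is not good, then $a\neq b$.
At most $K^j$ points lie at distance $j$ from $a$, so
\begin{equation}\label{eq:bad}
 \sum_{b\text{ not $\gamma$-good}}M(b)
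 \leq2Ke^{-\gamma}\sum_{a\text{ $\gamma$-good}}M(a).
\end{equation}
In particular, the $\gamma_0$-good points carry at least half of
$\Sigma$. For small $\delta$, Lemmas~\ref{lem:doubling}
and~\ref{lem:local} therefore give
\[
 \int_\Omega u_+\geq c_1\Sigma,\qquad c_1=\frac{c(A(\gamma_0))}{2K}.
\]
Now choose $\gamma\geq\gamma_0$ with $2Ke^{-\gamma}\leq\eps c_1/2$. By
\eqref{eq:mass} and \eqref{eq:bad}, the balls that are not
$\gamma$-good contribute at most $\eps c_1\Sigma/2$ to $\int u_-$. If
$\delta\leq\delta_2(A(\gamma),\eps c_1/2)$, so do the $\gamma$-good
ones. Hence $\int u_-\leq\eps c_1\Sigma\leq\eps\int u_+$. All
restrictions on $\delta$ depend only on $n$, $\kappa$ and $\eps$.

For $p>1$ and $0<t<1$, put
\[
 \psi_t=\psi+(p-1)\log\bigl(t|f|+(1-t)|g|\bigr).
\]
The added term is subharmonic, so $\psi_t$ satisfies \eqref{eq:weight}.
Moreover, $(|f|+|g|)e^{\psi_t}\leq(|f|+|g|)^pe^\psi$ is integrable.
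Apply the case $p=1$ with the weight $e^{\psi_t}$ and integrate in $t$,
using
\[
 (|f|^p-|g|^p)e^\psi=p\int_0^1(|f|-|g|)e^{\psi_t}\,dt .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disk} and
Corollary~\ref{cor:area}]
For $\psi=\alpha\log(1-|z|^2)$ we have
$\Delta\psi=-4\alpha(1-|z|^2)^{-2}$. Thus \eqref{eq:weight} holds with
$\rho=(1-|z|)/(2\sqrt{2+\alpha})$. Theorem~\ref{thm:general} with
$\eps=1/2$ gives
\[
 \norm g_{p,\alpha}^p-\norm f_{p,\alpha}^p
 \geq\frac13\int_\D\bigl||g|^p-|f|^p\bigr|(1-|z|^2)^\alpha\,dA .
\]
This proves Theorem~\ref{thm:disk}, with half the constant
$\delta_0(1,\kappa,1/2)$.

For the corollary, take $\kappa=1/4$ and
$\delta=\delta_0/\sqrt{2+\alpha}$. On $D(z,\delta)$ we have
$1-|w|^2\leq4(1-|z|)$. Hence \eqref{eq:disk} holds if the integral in
the corollary is at most $\delta^2/64$. Also, a set of pseudohyperbolic
diameter less than $\delta/4$ lies in $D(z,\delta)$ for each of its
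points $z$. If all components of $E$ are of this kind, then $E^*$ is
empty. In both cases $\norm f_{p,\alpha}\leq\norm g_{p,\alpha}$.
\end{proof}

\section{Counterexamples}

Both parts of Theorem~\ref{thm:sharp} come from Bloch functions, that
is, holomorphic functions $\phi$ with
$\sup_\D(1-|z|^2)|\phi'(z)|<\infty$. They play the role that linear
functions play in the known lattice counterexamples for the Fock space;
compare \cite{GL}.

\begin{lemma}\label{lem:bloch}
Let $\phi$ be a nonconstant Bloch function. Then there are
$f,g\in A^p_\alpha$ with different norms such that $|g|-|f|$ has the
same sign as $\sin(\im\phi)$ at every point of $\D$.
\end{lemma}

\begin{proof}
We take $f=h(1+ie^\phi)$ and $g=h(1-ie^\phi)$ with $h$ zero-free, so
that
\[
 |g|^2-|f|^2=4|h|^2e^{\re\phi}\sin(\im\phi).
\]
To construct $h$ we use a modified Green kernel, of a kind familiar
from interpolation theory (compare \cite{BO}):
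\[
\begin{split}
 G(z,\zeta)&=\log\Bigl|\frac{z-\zeta}{1-\bar\zeta z}\Bigr|^2
 +(1-|\zeta|^2)\re\frac{1+\bar\zeta z}{1-\bar\zeta z}\\
 &=\log(1-s)+s+\frac{|z|^2(1-|\zeta|^2)^2}{|1-\bar\zeta z|^2},
 \qquad s=\frac{(1-|z|^2)(1-|\zeta|^2)}{|1-\bar\zeta z|^2}.
\end{split}
\]
By M\"obius invariance,
\[
\begin{split}
 \int_\D\frac{|G(z,\zeta)|}{(1-|\zeta|^2)^2}\,dA(\zeta)
 &\leq\int_0^1\frac{|\log(1-s)+s|}{s^2}\,ds
 +\int_\D\frac{|z|^2\,dA(\zeta)}{|1-\bar\zeta z|^2}\\
 &=1+\log\frac1{1-|z|^2}.
\end{split}
\]
Thus $U(z)=\int_\D G(z,\zeta)|\phi'(\zeta)|^2\,dA(\zeta)$ satisfies
$|U(z)|\leq C\log(e/(1-|z|^2))$. The first formula for $G$ shows that
$\Delta U=\Delta|\phi|^2$. So for $\eps>0$ there is a zero-free
holomorphic $h$ with $\log|h|=\eps(U-|\phi|^2)$, and
\[
 |f|+|g|\leq4\exp\bigl(|\phi|-\eps|\phi|^2+\eps U\bigr)
 \leq C_\eps(1-|z|^2)^{-C\eps}.
\]
For small $\eps$, both functions belong to $A^p_\alpha$.

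Let $w=(|g|^p-|f|^p)(1-|z|^2)^\alpha$, a nonzero element of $L^1(\D)$.
We may replace $h$ by $h(1+P)^{2/p}$, where $P$ is a polynomial with
$\sup_\D|P|<1$. If the norms were equal for all these choices, then
$\int|1+P|^2w=0$ for all such $P$. Comparing quadratic terms and
polarizing would give $\int z^j\bar z^kw=0$ for all $j,k\geq0$, and
hence $w=0$.
\end{proof}

\subsection{The threshold one half}

Consider the Bloch function $\phi(z)=\sum_{j\geq0}z^{100^j}$. On the
circle $|z|=\exp(-100^{-j})$,
\[
 |z\phi'(z)|\geq100^j\Bigl(e^{-1}-\frac1{99}
 -\sum_{l\geq1}100^le^{-100^l}\Bigr)\geq\frac{100^j}3 .
\]
So $(1-|z|^2)|\phi'(z)|$ is bounded below on these circles, and every
point of $\D$ lies within a bounded hyperbolic distance of one of them.
It follows that the functions $\phi\circ\sigma-\phi(\sigma(0))$, with
$\sigma$ an automorphism of $\D$, form a normal family without constant
limits.

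We claim that the mean of $\sgn\sin(t\im\phi)$ over $D(z,\delta)$ tends
to zero as $t\to\infty$, uniformly in $z$. Let $t_k\to\infty$ and
$z_k\in\D$. For $\zeta\in\D$, put
\[
 y_k(\zeta)=\im\phi\bigl(z_k+(1-|z_k|)\zeta\bigr),\qquad
 s_k=\sgn\sin(t_ky_k).
\]
With $\sigma_k(w)=(w+z_k)/(1+\bar z_kw)$, we have
\[
 z_k+(1-|z_k|)\zeta
 =\sigma_k\Bigl(\frac{\zeta}{1+|z_k|-\bar z_k\zeta}\Bigr).
\]
Hence, along a subsequence, $\nabla y_k$ converges locally uniformly to
the gradient of a nonconstant harmonic function $y$. On the other hand,
\[
 s_k\nabla y_k=t_k^{-1}\nabla\arccos(\cos t_ky_k)\to0
\]
as distributions. Every weak$^*$ limit $s$ of this subsequence
therefore satisfies $s\nabla y=0$, so $s=0$. This proves the claim.

Apply Lemma~\ref{lem:bloch} to $t\phi$ with $t$ large. Then each of the
sets $\{|f|>|g|\}$ and $\{|f|<|g|\}$ fills at most a proportion
$\kappa$ of every $D(z,\delta)$. Interchanging $f$ and $g$ if necessary
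proves Theorem~\ref{thm:sharp}(a).

\subsection{Separated sequences}

By Lemma~\ref{lem:bloch}, it is enough to find a nonconstant Bloch
function with $\im\phi\in\pi\mathbb Z$ on $\Lambda$. Constants may now
depend on $\Lambda$. For $j\geq0$, let
\[
 \Lambda_j=\{a\in\Lambda\setminus\{0\}:2^{-j-1}<1-|a|\leq2^{-j}\},
 \qquad\Lambda_{\leq j}=\Lambda_0\cup\dots\cup\Lambda_j .
\]
A sector of opening $2^{-l}$ contains boundedly many points of
$\Lambda_l$. Summing over such sectors, and then over $l\leq j$, gives
\begin{equation}\label{eq:sum}
 \sum_{a\in\Lambda_{\leq j}}\frac{1-|a|^2}{|1-\bar az|^2}\leq C2^j,
 \qquad z\in\D .
\end{equation}

For $a\in\Lambda_j$, let $b_a$ be the finite Blaschke product with
zeros $\Lambda_{\leq j}\setminus\{a\}$. By \eqref{eq:sum},
$|b_a'|\leq C2^j$. Taking $z=a$ in \eqref{eq:sum} and using separation,
we also get
\[
 -\log|b_a(a)|\leq C\sum_{a'\in\Lambda_{\leq j}}
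 \frac{(1-|a|^2)(1-|a'|^2)}{|1-\overline{a'}a|^2}\leq C .
\]
Define
\[
 L_a(z)=\Bigl(\frac za\Bigr)^{2^j+1}\frac{b_a(z)}{b_a(a)}
 \Bigl(\frac{1-|a|^2}{1-\bar az}\Bigr)^2 .
\]
This function equals $1$ at $a$, vanishes at the other points of
$\Lambda_{\leq j}$, and has a multiple zero at the origin. The numbers
$|a|^{-2^j-1}$ are bounded, so the product rule and \eqref{eq:sum} give
\[
 \sum_{a\in\Lambda_j}|L_a'(z)|
 \leq C2^j|z|^{2^j}\sum_{a\in\Lambda_j}
 \frac{(1-|a|^2)^2}{|1-\bar az|^2}\leq C2^j|z|^{2^j}.
\]

Starting from $\phi_{-1}(z)=z$, put
\[
 \phi_j=\phi_{j-1}+i\sum_{a\in\Lambda_j}t_aL_a ,
\]
where $t_a\in[0,\pi)$ is chosen so that $\im\phi_j(a)\in\pi\mathbb Z$.
Later steps do not change this value. Since
$\sum_j2^j|z|^{2^j}\leq C/(1-|z|)$, the functions $\phi_j$ converge
locally uniformly to a Bloch function $\phi$. It satisfies $\phi(0)=0$,
$\phi'(0)=1$ and $\im\phi\in\pi\mathbb Z$ on $\Lambda$. This proves
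Theorem~\ref{thm:sharp}(b).

\begin{remark}
Hyperbolic area cannot be replaced by Euclidean area in
Corollary~\ref{cor:area}. By Runge's theorem, there is a polynomial $P$
with $\re P(0)>0$ such that $\re P<0$ in $\D$ outside an arbitrarily
thin neighbourhood of $[0,1]$. For $f=1+P$ and $g=1-P$, the set $E$
lies in that neighbourhood, and yet
$\norm f_{2,0}^2-\norm g_{2,0}^2=4\re P(0)>0$. Thus the norm inequality
can fail on a single disk in which $E$ has small relative area. This is
why Lemma~\ref{lem:doubling} uses the whole domain.
\end{remark}

\begin{remark}
The constant $\delta_0$ comes from compactness and is not explicit, so
we obtain no new numerical bound for $c_2$. We also leave the endpoint
$\kappa=1/2$ open. For $p=2$ and the weight $e^{-|z|^2}$ on $\C$,
Theorem~\ref{thm:general} shows that $\norm f>\norm g$ forces $|E|$ to
exceed a positive absolute constant. In view of \cite{Wik2}, one may
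ask whether the best constant is $\pi$.
\end{remark}

\end{document}
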